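\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,margin=3truecm]{geometry}

\DeclareMathOperator{\diam}{diam}
\def\eps{{\varepsilon}}
\def\O{\Omega}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\HH{\mathcal{H}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bib}[4]{\bibitem{#1}{\sc#2: }{\it#3. }{#4.}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\title[Short proofs for perimeter and torsional rigidity]{Short proofs of some results on perimeter and torsional rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Briani, Buttazzo and Prinari showed that, among convex sets of given volume, the product $P(\O)T^q(\O)$ of the perimeter and a power of the torsional rigidity has a minimizer if $q<1/2$ and a maximizer if $q>1/2$. We deduce this from the fact that the average of $d$ orthogonal chords is a box. We also give short proofs of their theorems on general and on thin domains. The sharp bound for $q=1/2$ comes from a single application of the Brunn--Minkowski inequality, both for thin convex domains and for arbitrary convex domains, where it was obtained in 2026 by longer arguments.
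\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction\label{sintro}}

Let $d\ge2$ and let $\O\subset\R^d$ be a nonempty open set of finite measure $|\O|$. We write $P(\O)$ for its De Giorgi perimeter, which equals $\HH^{d-1}(\partial\O)$ for smooth or convex sets, and
\be\label{deft}
T(\O)=\sup_v\int_\O\big(2v-|\nabla v|^2\big)\,dx=\sup_{v\ne0}\Big[\int_\O v\,dx\Big]^2\Big[\int_\O|\nabla v|^2\,dx\Big]^{-1}
\ee
for its {\it torsional rigidity}. Here $v$ ranges over $H^1_0(\O)$ or, equivalently, over $C^\infty_c(\O)$. Under dilations $P$ and $T$ are homogeneous of degrees $d-1$ and $d+2$, so for $q>0$ the functional
$$F_q(\O)=\frac{P(\O)T^q(\O)}{|\O|^{\alpha_q}},\qquad\alpha_q=1+q+\frac{2q-1}{d},$$
is scale invariant. We denote by $B_r$ the open ball of radius $r$ about the origin, by $\delta(x)$ the distance of $x\in\O$ from $\partial\O$, and we set
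$$\kappa_d=\frac{2d^2}{(d+1)(d+2)}.$$

Earlier work on these functionals includes:
\begin{itemize}
\item[-]the sharp bounds for $F_{1/2}$ on planar convex sets, by P\'olya \cite{polya} and Makai \cite{makai};
\item[-]the study of $F_q$ for all $q$ and $d$ by Briani, Buttazzo and Prinari \cite{bbp}, who conjectured that $F_{1/2}^2\le\kappa_d$ on convex sets;
\item[-]two independent proofs of this conjecture, by Amato, Gavitone and Sannipoli \cite{ags} and by Pisante and Prinari \cite{pp}.
\end{itemize}
The paper \cite{bbp} establishes three theorems, one for each of three classes of domains, and we reprove all three. We regard the existence of optimal convex sets as the main one. The statements are not new; the purpose of this note is to simplify the proofs.

For {\it all} domains, $F_q$ has infimum $0$ and supremum $+\infty$ \cite[Theorem 2.1]{bbp}. In Section \ref{sall} we perforate a ball, as in \cite{bbp}, but with larger holes. An integration along rays then replaces the homogenization theorem of \cite{cm}, the diagonal argument and the separate treatment of $d=2$.

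For {\it convex} domains, $F_q$ has a minimizer if $q<1/2$ and a maximizer if $q>1/2$ \cite[Theorem 3.7]{bbp}. The original proof rests on John's theorem and on two computations with ellipsoids, one for each range of $q$. For related functionals, \cite{vbp} and \cite{bbp2} obtain compactness by comparing the diameter with the inradius, and quote the necessary inradius estimates, such as the Hersch--Protter inequality. In Section \ref{sconvex} we keep this compactness scheme, but read all the estimates off one inscribed box. Neither John's theorem nor the inequalities of P\'olya, Makai or Hersch--Protter are needed, and the two ranges of $q$ are handled together.

The same section contains a proof of the conjecture. Like \cite{ags} and \cite{pp}, we follow Makai in passing through $\int_\O\delta^2\,dx$. Those papers estimate this integral using the concavity of $P(\{\delta>t\})^{1/(d-1)}$, an implicitly defined comparison profile, a crossing argument and a polynomial inequality; \cite{pp} also uses Borell's reverse H\"older inequality \cite{borell}. All these steps can be dropped: it suffices that $|\{\delta>t\}|^{1/d}$ lies below its tangent line at $t=0$. We do not discuss the further results of \cite{ags} and \cite{pp}, on stability and on other Poincar\'e--Sobolev constants.

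For {\it thin convex} domains, the limit of $F_{1/2}^2$ is at most $\kappa_d$, with equality for cones \cite[Theorem 4.2]{bbp}. The original proof quotes Borell's inequality and the asymptotic expansion of \cite{bf}. In Section \ref{sthin} we use instead the same tangent line and one test function.

Besides the monotonicity of the perimeter under inclusion of convex sets, we take three textbook facts from convex geometry (see \cite[Sections 1.8 and 7.1]{schneider}):
\begin{itemize}
\item[-]Blaschke's theorem: a uniformly bounded sequence of nonempty compact convex sets has a subsequence converging, in the Hausdorff distance, to a compact convex set;
\item[-]every compact convex set is a Hausdorff limit of convex polytopes containing it;
\item[-]the Brunn--Minkowski inequality $|X+Y|^{1/d}\ge|X|^{1/d}+|Y|^{1/d}$ for nonempty bounded convex sets $X,Y\subset\R^d$.
\end{itemize}
Of these, the existence theorem uses only the first.

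%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The problem in the class of all domains\label{sall}}

The cell-by-cell estimate below is of the kind used for the crushed ice problem, see \cite{rt}. The later sections do not depend on this one.

\begin{theo}\label{tall}
There are smooth domains $\O_\eps$ and $\O'_\eps$ such that, for all $q>0$,
$$\lim_{\eps\to0}F_q(\O_\eps)=0,\qquad\lim_{\eps\to0}F_q(\O'_\eps)=+\infty.$$
\end{theo}

\begin{proof}
Here $\eps$ is small and $c,C$ are positive constants depending only on $d$. Consider those closed cubes of a grid of side $\eps$ which lie in $B_1$. There are at most $C\eps^{-d}$ of them, and they cover $B_1$ except for a set $Z$ with $|Z|\le C\eps$.

To get $\O'_\eps$, delete from $B_1$ a closed ball of radius $\eps/4$ at the center of each cube not meeting $B_{1/2}$. Then $B_{1/2}\subset\O'_\eps\subset B_1$ and $P(\O'_\eps)\ge c/\eps$, so $F_q(\O'_\eps)\to+\infty$.

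To get $\O_\eps$, delete from $B_1$ a closed ball of radius $\rho=\eps^{d/(d-1)}$ at the center of every cube. Then $P(\O_\eps)\le C$ and $|\O_\eps|\to|B_1|$. Let $v\in C_c^\infty(\O_\eps)$, extended by zero. In polar coordinates about its center, a cube is $Q=\{\tau\theta:0\le\tau\le R(\theta)\}$ with $R=R(\theta)\le C\eps$. As $v$ vanishes on the hole, for $\tau\le R$ we have
$$v^2(\tau\theta)\le R\int_\rho^R|\nabla v(t\theta)|^2\,dt\le R\rho^{1-d}\int_0^R|\nabla v(t\theta)|^2\,t^{d-1}dt.$$
Since $R^{d+1}\rho^{1-d}\le C\eps$, integration against $\tau^{d-1}d\tau\,d\theta$ gives $\int_Qv^2\,dx\le C\eps\int_Q|\nabla v|^2\,dx$. Summing over the cubes, and using the Poincar\'e inequality of $B_1$ for the term with $Z$, we find
$$\int_{B_1}|v|\,dx\le C\|v\|_{L^2(B_1\setminus Z)}+|Z|^{1/2}\|v\|_{L^2(B_1)}\le C\eps^{1/2}\|\nabla v\|_{L^2(B_1)}.$$
Thus $T(\O_\eps)\le C\eps$ and $F_q(\O_\eps)\to0$.
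\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The problem in the class of convex domains\label{sconvex}}

Let $\A_{convex}$ be the class of nonempty open convex sets of finite measure; such sets are bounded. Our upper bounds for $T$ all come from one integration by parts: if $g\in C^1([0,h])$ and $g(0)=0$, then
\be\label{oned}
\int_0^h\big(2g-g'^2\big)\,dt=\int_0^h\big(2(h-t)g'-g'^2\big)\,dt\le\int_0^h(h-t)^2\,dt=\frac{h^3}3.
\ee
Suppose that $\O$ projects orthogonally onto a subset $A$ of a hyperplane, and that its section over each $s\in A$ is an interval of length $h(s)$. Applying \eqref{oned} to $v\in C^\infty_c(\O)$ on the two halves of each section, we obtain from \eqref{deft}
\be\label{slice}
T(\O)\le\frac1{12}\int_Ah^3\,ds.
\ee

The next proposition shows that a single length controls all the quantities involved. Boxes inscribed in convex bodies are a classical tool (see \cite{hadwiger}), and a sharper relation between inscribed cubes and longest chords is given in \cite[Theorem 2.1]{nevskii}.

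\begin{prop}\label{box}
Let $\O\in\A_{convex}$ with $|\O|=1$. Then $\O$ contains a ball whose radius $r$ satisfies
$$\diam(\O)\le\frac d{(2r)^{d-1}},\qquad\frac1{2dr}\le P(\O)\le\frac dr,\qquad\frac{r^2}{4^{d+1}}\le T(\O)\le\frac{d^2r^2}3.$$
\end{prop}

\begin{proof}
Choose orthogonal axes, the first one parallel to a diameter of $\overline\O$. Let $I_i$ be a longest segment of $\overline\O$ parallel to the $i$-th axis, and let $2dr$ be the length of the shortest of $I_1,\dots,I_d$. By convexity, $\overline\O$ contains the box
$$Q=\frac{I_1+\dots+I_d}d.$$
All its edges are at least $2r$, and the first one is $\diam(\O)/d$. Hence $|Q|\le1$ gives the bound on the diameter, and after a translation $B_r\subset\O$.

Project $\O$ along the shortest $I_i$ onto a set $A$. The sections have length $h\le2dr$ and $\int_Ah\,ds=1$. Therefore
$$1\le2dr\,\HH^{d-1}(A)\le2dr\,P(\O),$$
while \eqref{slice} gives $T(\O)\le(2dr)^2/12$.

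The two remaining bounds follow from $B_r\subset\O$. The outer normal $\nu$ satisfies $x\cdot\nu\ge r$, so by the divergence theorem
$$d=\int_{\partial\O}x\cdot\nu\,d\HH^{d-1}\ge rP(\O).$$
Moreover $\frac12\O+\frac12B_r\subset\O$, so $\delta\ge r/2$ on the set $\frac12\O$, which has measure $2^{-d}$. As $|\nabla\delta|\le1$, the choice $v=\delta$ in the quotient in \eqref{deft} gives $T(\O)\ge(2^{-d-1}r)^2$.
\end{proof}

The main theorem follows at once.

\begin{theo}\label{texist}
On $\A_{convex}$, the functional $F_q$ attains its infimum if $q<1/2$ and its supremum if $q>1/2$.
\end{theo}

\begin{proof}
Take a minimizing sequence $\O_n$ if $q<1/2$ and a maximizing one if $q>1/2$, with $|\O_n|=1$. The radii $r_n$ of Proposition \ref{box} satisfy
\be\label{comp}
c\,r_n^{2q-1}\le F_q(\O_n)\le C\,r_n^{2q-1}
\ee
with $c,C>0$ depending only on $d$ and $q$. In both cases this forces $\inf_nr_n>0$. The diameters are then bounded too, so after translations $B_\rho\subset\O_n\subset B_R$ with $\rho,R>0$ independent of $n$.

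By Blaschke's theorem, a subsequence of $\overline\O_n$ converges to a compact convex set, whose interior $\O$ contains $B_\rho$. Write the Hausdorff distance between $\overline\O_n$ and $\overline\O$ as $\eta_n\rho$. Since $K+\eta\overline B_\rho\subset(1+\eta)K$ for every convex set $K\supset\overline B_\rho$, we have
\be\label{sandwich}
(1+\eta_n)^{-1}\O\subset\O_n\subset(1+\eta_n)\O,\qquad\eta_n\to0.
\ee
Volume, perimeter and torsional rigidity are monotone and homogeneous on convex sets. Hence $F_q(\O_n)\to F_q(\O)$, and $\O$ is optimal.
\end{proof}

\begin{rema}
Estimate \eqref{comp} holds for any sequence of convex sets of unit volume, and $r_n\to0$ for flattening boxes. So on $\A_{convex}$ we also recover $\sup F_q=+\infty$ for $q<1/2$ and $\inf F_q=0$ for $q>1/2$.
\end{rema}

We turn to the sharp upper bound for $q=1/2$. The tangent line argument in the next proof is known in convex geometry, where it is applied to the covariogram to prove Zhang's projection inequality (see for instance \cite{lrz}, and \cite{gz} for the link with reverse H\"older inequalities).

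\begin{prop}\label{tangent}
Let $f$ be a positive concave function on $K\in\A_{convex}$, and suppose that $|\{f\le t\}|/t\to p\in(0,+\infty)$ as $t\to0^+$. Then
$$\int_Kf^2\,dx\le\kappa_d\,\frac{|K|^3}{p^2}.$$
\end{prop}

\begin{proof}
Put $K_t=\{f>t\}$ and $L=d|K|/p$, and fix $t>0$ with $K_t\ne\emptyset$. For $0<\lambda<1$, concavity gives $(1-\lambda)K+\lambda K_t\subset K_{\lambda t}$. By the Brunn--Minkowski inequality,
$$(1-\lambda)|K|^{1/d}+\lambda|K_t|^{1/d}\le|K_{\lambda t}|^{1/d}=|K|^{1/d}\Big(1-\frac{\lambda t}L\Big)+o(\lambda)\qquad\text{as }\lambda\to0.$$
Comparing the terms of order $\lambda$ yields $|K_t|^{1/d}\le|K|^{1/d}(1-t/L)$, and in particular $t\le L$. Therefore
\[\int_Kf^2\,dx=\int_0^L2t\,|K_t|\,dt\le|K|\int_0^L2t\Big(1-\frac tL\Big)^ddt=\frac{2|K|L^2}{(d+1)(d+2)}.\qedhere\]
\end{proof}

We can now prove Conjecture 3.4 of \cite{bbp}. The step $T(\O)\le\int_\O\delta^2\,dx$ is due to Makai \cite{makai} in the plane; for higher dimensions see \cite{crasta}, \cite{pz}, \cite{ags}. We include its usual proof.

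\begin{theo}\label{tsharp}
Every $\O\in\A_{convex}$ satisfies $F_{1/2}(\O)\le\sqrt{\kappa_d}$, and the constant is optimal.
\end{theo}

\begin{proof}
Polytopes converging to $\O$ from outside satisfy \eqref{sandwich} if $0\in\O$, so we may assume that $\O$ is a polytope. For a point $s$ of a facet $S$ with inner unit normal $n$, let $h(s)$ be the radius of the largest ball in $\O$ tangent to $S$ at $s$. It is positive in the relative interior of $S$, and $\delta(s+tn)=t$ on the cell
$$E_S=\big\{s+tn\ :\ s\in S,\ 0<t\le h(s)\big\}.$$
The cells cover $\O$, because the ball of radius $\delta(x)$ about $x$ is tangent to some facet. They overlap in null sets, because a point of two cells is equidistant from two distinct hyperplanes. Applying \eqref{oned} to $v\in C_c^\infty(\O)$ along the normal segments, we get
$$T(\O)\le\frac13\int_{\partial\O}h^3\,d\HH^{d-1}=\int_\O\delta^2\,dx.$$
The function $\delta$ is concave, being a minimum of affine functions, and
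$$\frac{|\{\delta\le t\}|}t=\int_{\partial\O}\min\{1,h/t\}\,d\HH^{d-1}\to P(\O)\qquad\text{as }t\to0^+.$$
Proposition \ref{tangent} with $f=\delta$ now gives $T(\O)\le\kappa_d|\O|^3/P^2(\O)$, which is the claimed inequality. The cones in Theorem \ref{tthin} below show that it is optimal.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The problem in the class of thin domains\label{sthin}}

Let $A\subset\R^{d-1}$ be a nonempty bounded open convex set, and let $h_-<h_+$ be bounded, locally Lipschitz functions on $A$ with integrable gradients. We call the sets
$$\O_\eps=\big\{(s,t)\in A\times\R\ :\ \eps h_-(s)<t<\eps h_+(s)\big\}$$
{\it thin convex domains} if the thickness $h=h_+-h_-$ is concave. This covers smooth profiles with concave thickness. It also covers every such family of bounded open convex sets, since the graphs of $h_\pm$ are then locally Lipschitz and have finite area.

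The following proof uses only \eqref{slice} and Proposition \ref{tangent}. The limit of the torsional rigidity is computed by the method of \cite[Section 4]{bbp2}.

\begin{theo}\label{tthin}
For thin convex domains the limit of $F_{1/2}(\O_\eps)$ exists, and
$$\lim_{\eps\to0}F_{1/2}(\O_\eps)\le\sqrt{\kappa_d}=d\Big(\frac2{(d+1)(d+2)}\Big)^{1/2}.$$
Equality holds when $A$ is the unit ball and $h(s)=1-|s|$.
\end{theo}

\begin{proof}
Put $a=\HH^{d-1}(A)$. The boundary of $\O_\eps$ consists of two graphs, of areas $\int_A(1+\eps^2|\nabla h_\pm|^2)^{1/2}ds$, and of a lateral part of area $O(\eps)$. Thus $P(\O_\eps)\to2a$. For $\chi\in C_c^\infty(A)$, the function
$$v(s,t)=\tfrac12\chi(s)\big(t-\eps h_-(s)\big)\big(\eps h_+(s)-t\big)$$
belongs to $H^1_0(\O_\eps)$ and satisfies $|\nabla_sv|=O(\eps^2)$. By \eqref{deft} and \eqref{slice},
$$\frac{\eps^3}{12}\int_A(2\chi-\chi^2)h^3\,ds-O(\eps^5)\le T(\O_\eps)\le\frac{\eps^3}{12}\int_Ah^3\,ds.$$
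Letting first $\eps\to0$ and then $\chi\uparrow1$ shows that $\eps^{-3}T(\O_\eps)\to\frac1{12}\int_Ah^3\,ds$. Since $|\O_\eps|=\eps\int_Ah\,ds$, we obtain
\be\label{limit}
\lim_{\eps\to0}F^2_{1/2}(\O_\eps)=\frac{a^2\int_Ah^3\,ds}{3\big(\int_Ah\,ds\big)^3}=\frac{a^2}{|K|^3}\int_Kt^2\,ds\,dt,
\ee
where $K$ is the convex set $\{(s,t):s\in A,\ 0<t<h(s)\}$.

The function $f(s,t)=t$ on $K$ satisfies $|\{f\le\tau\}|/\tau=\int_A\min\{1,h/\tau\}\,ds\to a$ as $\tau\to0^+$. By Proposition \ref{tangent}, the limit \eqref{limit} is at most $\kappa_d$. Finally, for $h(s)=1-|s|$ on the unit ball,
$$\int_Ah\,ds=\frac ad,\qquad\int_Ah^3\,ds=\frac{6a}{d(d+1)(d+2)},$$
and \eqref{limit} equals $\kappa_d$.
\end{proof}

\end{document}
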